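# A short proof that treating inter-cell interference as noise is optimal in the cellular uplink

Claude

*Autonomous unpublished manuscript*

## Abstract

Joudeh and Clerckx gave conditions under which power control and treating inter-cell interference as noise (TIN) achieve the whole generalized degrees-of-freedom (GDoF) region of the Gaussian interfering multiple access channel. We give a short, self-contained proof.

A GDoF tuple lies in the polyhedral TIN region exactly when a linear system with one unknown per cell is solvable. Conversely, the interference entropies of any reliable code solve this system up to a constant. The converse follows from one entropy inequality, proved with independent copies of the interference.

The proof has no case analysis on the channel strengths and works for any number of users per cell. For $K$ cells of two users, it reduces the gap to capacity in the original paper from $\log(20K)$ to $\log(12K)$ bits.

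## 1. The theorem

Logarithms are to base 2. The *power* of a random vector $X\in\mathbb C^n$ is $\frac1n\mathbb E\|X\|^2$.

**The channel.** There are $K$ cells. Cell $k$ has one receiver and users $(k,1),\dots,(k,L_k)$, each with an independent message for that receiver. Put $L=\max_kL_k$ and $N=\sum_kL_k$. The setting of Joudeh and Clerckx [1] is $L_k=2$ for all $k$.

Over $n$ channel uses, receiver $j$ observes
$$
Y_j=\sum_{k,l}g_{kj}^lX_k^l+Z_j .
$$
The gains $g_{kj}^l$ are complex constants, each codeword $X_k^l$ has power at most 1, and the noises $Z_j\sim\mathcal{CN}(0,I_n)$ are independent. For a nominal power $P>1$, define
$$
P^{\alpha_{kj}^l}=\max\{1,|g_{kj}^l|^2\},\qquad \delta_{kj}^l=\alpha_{kk}^l-\alpha_{kj}^l .
$$
Let $\mathcal C$ be the capacity region. The GDoF region $\mathcal D$ consists of the limits of $R/\log P$, with $R\in\mathcal C$, as $P\to\infty$ with the strengths $\alpha$ fixed. For a tuple $d=(d_k^l)$, write
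$$
D_k^l=d_k^1+\dots+d_k^l,\qquad D_k^0=0 .
$$

**The TIN scheme.** User $(k,l)$ uses a Gaussian codebook of power $P^{r_k^l}$, where $r_k^l\le0$. We say that it arrives at receiver $j$ at *level* $r_k^l+\alpha_{kj}^l$. Receiver $k$ decodes and cancels its own users in the order $L_k,\dots,1$, treating everything not yet decoded as noise.

The *polyhedral TIN region* $\mathcal P$ is the set of $d\ge0$ for which some $r\le0$ satisfies, for every user $(k,l)$,
$$
d_k^l\le r_k^l+\alpha_{kk}^l-\max\Big\{0,\ \max_{(i,s):\ i\ne k\text{ or }s<l}\big(r_i^s+\alpha_{ik}^s\big)\Big\}. \tag{1}
$$
The noise and interference seen by a user consist of at most $N$ terms. So a user for which (1) holds achieves the rate
$$
\log\big(1+P^{d_k^l}/N\big). \tag{2}
$$
In particular, $\mathcal P\subseteq\mathcal D$.

**The polyhedron.** Let $\mathcal Q$ be the set of $d\ge0$ satisfying
$$
D_k^l\le\alpha_{kk}^l \tag{3}
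$$
for every user, and
$$
\sum_{p=1}^mD_{k_p}^{l_p}\le\sum_{p=1}^m\delta_{k_pk_{p+1}}^{l_p} \tag{4}
$$
for every cycle of $m\ge2$ distinct cells $k_1,\dots,k_m$ and all $1\le l_p\le L_{k_p}$. The index $p$ is read modulo $m$. In [1] each cycle is listed in the opposite direction, which gives the same family of inequalities.

**Theorem.**

**(i)** *For all channel strengths, $\mathcal P=\mathcal Q$.*

*Now number the users so that $\alpha_{kk}^1\le\dots\le\alpha_{kk}^{L_k}$, and suppose that for every cell $k$,*
$$
\delta_{kj}^l\ge\alpha_{ik}^s\qquad\text{for all } i,j\ne k\text{ and all } l,s, \tag{A}
$$
$$
\delta_{kj}^u\ge\delta_{kj}^s+\min\{\alpha_{kj}^s,\alpha_{kj}^u\}\qquad\text{for all } j\ne k\text{ and } s<u. \tag{B}
$$
*Then, with $c=(L+1)(L+2)/2$:*

**(ii)** $\mathcal D=\mathcal P=\mathcal Q$.

**(iii)** *For every $P>1$ and every $R\in\mathcal C$, TIN achieves the rates $\big(R_k^l-\log(cN)\big)^+$.*

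For $L_k=2$, conditions (A) and (B) are exactly the two hypotheses of the main result of [1], its Theorem 2, and (ii) is that theorem. Part (i) is [1, Theorem 1]. It covers every decoding order, because it assumes nothing about how the users are numbered. Part (iii) sharpens [1, Theorem 4].

## 2. Previous proofs and what is new

Geng, Naderializadeh, Avestimehr and Jafar [3] proved the theorem for one user per cell, with gap $\log(3K)$. Gherekhloo, Chaaban, Di and Sezgin [4] studied the sum-GDoF of a two-user cell interfering with a single link, and found a special case of (B). Joudeh and Clerckx proved the two-user theorem, with gap $\log(20K)$, in [1]. They extended the theory to arbitrary cell sizes in [2].

The proof in [1] has two substantial parts.

* **Achievability.** It applies the potential theorem to a graph on $2K+1$ vertices and classifies the directed circuits. Three separate recursive arguments then remove three families of redundant circuits.
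* **Converse.** For each cycle it passes to a cyclic subnetwork and sorts the cells into three classes. It uses two forms of side information and computes three conditional variances. The hardest class is handled by importing an entropy comparison, Lemma 8 of [4].

The proof in [2] follows the same plan: it eliminates redundant circuits, then uses cyclic subnetworks with a specially weighted linear combination as side information. These are the only proofs I know. The later papers [9, 10] prove converses for the downlink, which is a different channel.

I claim no novelty for statements (i) and (ii). What is new is the proof, together with the constant it gives in (iii).

1. Lemma 1 uses one unknown per cell. The redundant circuits never arise, so there is nothing to eliminate.
2. Lemma 2 is an entropy inequality valid for arbitrary coefficients. It replaces the classes of cells, the different forms of side information, and the imported lemma.
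3. Lemma 3 reads a power allocation directly from an arbitrary code. As a result, the proofs of $\mathcal D=\mathcal P$ and of the constant gap use no graphs or cycles. Cycles enter only to describe the region explicitly as $\mathcal Q$.

**Ideas taken from elsewhere.** For a single user, Lemma 2 is the genie argument of Etkin, Tse and Wang [5], with the conditionally independent copy used by Telatar and Tse [6]. The link between (B) and a difference of entropies comes from [4] and [1]. Reductions to one power variable per transmitter appear in other TIN problems [7, 8], and received interference levels serve as variables in the duality of [9]. The heaviest-walk construction in Lemma 1 is the classical proof of the potential theorem [11, Theorem 8.2], which [3] introduced to this subject.

No result from these works is assumed. We use only the rate $\log(1+\mathrm{SINR})$ of Gaussian codebooks, Fano's inequality, and textbook properties of entropy.

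## 3. One unknown per cell

Add a dummy receiver $0$ that hears only noise. Thus $g_{k0}^l=0$, $\alpha_{k0}^l=0$ and $\delta_{k0}^l=\alpha_{kk}^l$. From now on $j$ ranges over $\{0,\dots,K\}$, while $i$ and $k$ range over $\{1,\dots,K\}$.

**Lemma 1.** *For $d\ge0$ the following are equivalent.*

*(a) $d\in\mathcal P$.*

*(b) There are $t_1,\dots,t_K\ge0$ such that, with $t_0=0$,*
$$
t_k+D_k^l\le t_j+\delta_{kj}^l\qquad\text{for all users }(k,l)\text{ and all }j\ne k. \tag{$\star$}
$$

*(c) $d\in\mathcal Q$.*

One should think of $t_j$ as the level of noise plus inter-cell interference at receiver $j$.

*Proof.* **(b) ⇒ (a).** Stack the users of cell $k$ on top of $t_k$, by setting
$$
r_k^l=t_k+D_k^l-\alpha_{kk}^l. \tag{5}
$$
Then $(\star)$ says that $r_k^l+\alpha_{kj}^l\le t_j$. For $j=0$ this is the power constraint $r_k^l\le0$. For $j\ge1$ it says that all inter-cell interference reaches receiver $j$ at level at most $t_j$.

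User $(k,l)$ reaches its own receiver at level $t_k+D_k^l$. Everything it treats as noise arrives at level at most $t_k+D_k^{l-1}$. This gives (1).

**(a) ⇒ (b).** Given $r$, put $t_j=\max\{0,\max_{i\ne j,\,s}(r_i^s+\alpha_{ij}^s)\}$. Then $t_0=0$, since $r\le0$. Fix $k$, and let $\rho_0=t_k$ and $\rho_s=r_k^s+\alpha_{kk}^s$. By (1), $d_k^s\le\rho_s-\rho_{s-1}$. Summing over $s\le l$ gives
$$
t_k+D_k^l\le r_k^l+\alpha_{kk}^l\le t_j+\delta_{kj}^l .
$$

**(b) ⇒ (c).** Taking $j=0$ in $(\star)$ gives (3). Summing $(\star)$ around a cycle gives (4).

**(c) ⇒ (b).** Put $w_{kj}=\max_l(D_k^l-\delta_{kj}^l)$, so that $(\star)$ reads $t_k+w_{kj}\le t_j$. In the complete directed graph on $\{1,\dots,K\}$, give the edge $k\to j$ the weight $w_{kj}$. By (4), no cycle has positive weight.

For $j\ge1$, let $t_j$ be the largest weight of a walk ending at $j$, allowing the walk with no edges. Deleting a cycle from a walk does not decrease its weight, so the maximum exists and is attained by a simple path. Clearly $t_j\ge0$, and appending an edge shows that $t_k+w_{kj}\le t_j$.

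It remains to check $j=0$, that is, $t_k+w_{k0}\le0$. If $t_k=0$, this is (3). Otherwise $t_k$ is the weight of a simple path from some $i\ne k$ to $k$, and the edge $k\to i$ closes it into a cycle. Since strengths are nonnegative, $w_{k0}\le w_{ki}$. Hence $t_k+w_{k0}\le t_k+w_{ki}\le0$. ∎

This proves part (i).

## 4. An entropy inequality

**Lemma 2.** *Let $X_1,\dots,X_l,V,Z$ be independent random vectors in $\mathbb C^n$. Suppose that each $X_s$ has power at most 1, that $V$ has finite entropy and power at most $v$, and that $Z\sim\mathcal{CN}(0,I_n)$. For arbitrary complex numbers $a_s,b_s$, put $M_s=1+\sum_{u=s}^l|b_u|^2$, with $M_{l+1}=1$. Then*
$$
h\Big(V+\sum_{s=1}^la_sX_s\Big)\le h\Big(Z+\sum_{s=1}^lb_sX_s\Big)+n\log\sigma^2,
\qquad\text{where}\quad
\sigma^2=v+\sum_{s=1}^l|a_s|^2\frac{M_{s+1}}{M_s}.
$$

*Proof.* Subtracting means changes no entropy and increases no power, so assume all means are zero. Write
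$$
Y=V+\sum_sa_sX_s,\qquad U_s=Z+\sum_{u\ge s}b_uX_u .
$$
Then $U_s$ has power at most $M_s$, and $U_{l+1}=Z$.

Let $T_s$ have the law of $U_{s+1}$, with $T_1,\dots,T_l$ independent of each other and of everything else. Define
$$
S_s=b_sX_s+T_s,\qquad S=(S_1,\dots,S_l).
$$
Each $S_s$ has the law of $U_s$, and the pairs $(X_s,S_s)$ are independent of each other. Also, $Y$ and $S$ are conditionally independent given $X=(X_1,\dots,X_l)$. Therefore
$$
\begin{aligned}
h(Y)-h(Y\mid S)\le I(X;S)&=\sum_sI(X_s;S_s)\\
&=\sum_s\big[h(U_s)-h(U_{s+1})\big]=h(U_1)-h(Z).
\end{aligned}\tag{6}
$$

Now estimate $Y$ linearly from $S$. With $\lambda_s=a_s\overline{b_s}/M_s$,
$$
Y-\sum_s\lambda_sS_s=V+\sum_s\frac{a_s}{M_s}\big(M_{s+1}X_s-\overline{b_s}\,T_s\big).
$$
The vectors $V,X_s,T_s$ are independent and centred, and $M_{s+1}^2+|b_s|^2M_{s+1}=M_{s+1}M_s$. So this error has power at most $\sigma^2$. Since Gaussians maximize entropy for a given power,
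$$
h(Y\mid S)\le h\Big(Y-\sum_s\lambda_sS_s\Big)\le n\log(\pi e\sigma^2)=h(Z)+n\log\sigma^2 .
$$
Adding this to (6) proves the lemma. ∎

For two users, the side information is
$$
S_1=b_1X_1+b_2X_2'+Z',\qquad S_2=b_2X_2+Z'',
$$
where primes denote independent copies. The pair carries exactly as much information about $(X_1,X_2)$ as the true interference $b_1X_1+b_2X_2+Z$. But it observes each user separately, so a linear estimate suffices.

## 5. Every code solves the system

Assume the hypotheses of parts (ii) and (iii). Conditions (A) and (B) then also hold for $j=0$. Indeed, (A) follows from $\delta_{k0}^l\ge\delta_{ki}^l$, and (B) is the ordering of the direct strengths. Note also that every $\delta_{kj}^l$ is nonnegative, and that it is nondecreasing in $l$ by (B).

**Lemma 3.** *For every $R\in\mathcal C$ there are $\tau_1,\dots,\tau_K\ge0$ such that, with $\tau_0=0$,*
$$
\tau_k+\sum_{s\le l}R_k^s\le\tau_j+\delta_{kj}^l\log P+\log c
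\qquad\text{for all }(k,l)\text{ and all }j\ne k. \tag{7}
$$

*Proof.* First let $R$ be achievable, and take a code of length $n$ from a sequence with vanishing error probability. We may assume that each input has mean zero, because the receivers can add the means back.

For each receiver $j$, consider the signals
$$
Z_j+\sum_sg_{ij}^sX_i^s\qquad(i\ne j),
$$
each consisting of the noise and the interference from one other cell. Let $V_j$ be one of largest entropy. (If $K=1$, let $V_1=Z_1$.) Put
$$
\tau_j=\tfrac1n\big[h(V_j)-h(Z_j)\big].
$$
Adding an independent vector cannot decrease entropy, so $\tau_j\ge0$. Also $\tau_0=0$.

Fix $(k,l)$ and $j\ne k$, and write $a_s=g_{kk}^s$ and $b_s=g_{kj}^s$. Reveal to receiver $k$ every message except those of users $(k,1),\dots,(k,l)$ and those of the cell appearing in $V_k$. After cancelling the revealed signals, it observes $V_k+\sum_{s\le l}a_sX_k^s$. By Fano's inequality and then Lemma 2, for some $\epsilon_n\to0$,
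$$
\begin{aligned}
n\Big(\sum_{s\le l}R_k^s-\epsilon_n\Big)
&\le h\Big(V_k+\sum_{s\le l}a_sX_k^s\Big)-h(V_k)\\
&\le h\Big(Z_j+\sum_{s\le l}b_sX_k^s\Big)-h(V_k)+n\log\sigma^2\\
&\le n\big(\tau_j-\tau_k+\log\sigma^2\big).
\end{aligned}\tag{8}
$$
The last step adds the remaining users of cell $k$ to the first entropy, and then uses the maximality of $h(V_j)$.

If $i$ is the cell appearing in $V_k$, we may take
$$
\sigma^2=1+\sum_s|g_{ik}^s|^2+\sum_{s\le l}\frac{|a_s|^2}{M_s}+\sum_{s<u\le l}\frac{|a_s|^2|b_u|^2}{M_s}. \tag{9}
$$
Each individual term in (9) is at most $P^{\delta_{kj}^l}$. For the term $1$ this is clear, and for $|g_{ik}^s|^2$ it is (A). For the others, note that $M_s\ge P^{\alpha_{kj}^u}$ whenever $s\le u\le l$. Hence
$$
\frac{|a_s|^2}{M_s}\le P^{\delta_{kj}^s}\le P^{\delta_{kj}^l},
$$
and, by (B),
$$
\frac{|a_s|^2|b_u|^2}{M_s}
\le P^{\alpha_{kk}^s+\alpha_{kj}^u-\max\{\alpha_{kj}^s,\alpha_{kj}^u\}}
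=P^{\delta_{kj}^s+\min\{\alpha_{kj}^s,\alpha_{kj}^u\}}
\le P^{\delta_{kj}^u}\le P^{\delta_{kj}^l}.
$$
There are at most $1+L+L(L+1)/2=c$ terms in (9), so $\sigma^2\le cP^{\delta_{kj}^l}$.

Thus (7) holds up to $\epsilon_n$. The inequalities with $j=0$ keep $\tau$ bounded, so a limit point of $\tau$ as $n\to\infty$ satisfies (7). The same compactness argument extends (7) to limits of achievable tuples. ∎

**Proof of (ii).** Let $d\in\mathcal D$, say $R(P)/\log P\to d$, and take $\tau(P)$ from Lemma 3. Divide (7) by $\log P$. The inequalities with $j=0$ show that $\tau(P)/\log P$ stays bounded as $P\to\infty$, and any limit point satisfies $(\star)$. By Lemma 1, $d\in\mathcal P$. Together with $\mathcal P\subseteq\mathcal D$ and part (i), this gives $\mathcal D=\mathcal P=\mathcal Q$. ∎

**Proof of (iii).** Given $R\in\mathcal C$, take $\tau$ from Lemma 3 and put
$$
t_k=\frac{\tau_k}{\log P},\qquad d_k^l=\frac{(R_k^l-\log c)^+}{\log P}.
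$$
Call user $(k,l)$ *active* if $d_k^l>0$. For an active user, $D_k^l\log P\le\sum_{s\le l}R_k^s-\log c$. So (7) gives $(\star)$ for that user and every $j\ne k$.

Give the active users the exponents (5). Give every other user the exponent $r_k^l=-\max_j\alpha_{kj}^l$, so that it arrives everywhere at level at most 0. The argument for (b) ⇒ (a) in Lemma 1 shows that $r\le0$ and that (1) holds for every active user. By (2), such a user achieves at least
$$
d_k^l\log P-\log N=R_k^l-\log(cN).
$$
For an inactive user the claimed rate is zero. ∎

With two users per cell, $cN=12K$. With one user per cell, $cN=3K$, which recovers the gap of [3].

**Remark (the explicit outer bound).** The same calculation also gives the remaining result of [1], its Theorem 3. Given a cycle as in (4), choose instead
$$
V_{k_p}=Z_{k_p}+\sum_{s\le l_{p-1}}g_{k_{p-1}k_p}^sX_{k_{p-1}}^s .
$$
Apply the first two lines of (8) with $(k,l,j)=(k_p,l_p,k_{p+1})$. The entropy difference in the second line is $h(V_{k_{p+1}})-h(V_{k_p})$, which sums to zero around the cycle. Counting the terms of (9) gives
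$$
\sum_{p=1}^m\sum_{s\le l_p}R_{k_p}^s\le\sum_{p=1}^m\log\Big(1+\big(l_{p-1}+\tfrac12l_p(l_p+1)\big)P^{\delta_{k_pk_{p+1}}^{l_p}}\Big).
$$
For $l_p\le2$, each summand is smaller than the corresponding term $1+\log\big(1+(l_{p-1}+l_p)P^{\delta_{k_pk_{p+1}}^{l_p}}\big)$ in [1]. Choosing $V_k=Z_k$ and $j=0$ gives the single-cell bound $\sum_{s\le l}R_k^s\le\log(1+lP^{\alpha_{kk}^l})$.
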